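\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\AlgLat}{AlgLat}

\begin{document}

\title[Reflexivity of Lie semigroup algebras]{Convexity and the reflexivity of Lie semigroup operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

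\begin{abstract}
For a class of nilpotent Lie semigroup algebras, reflexivity is shown to be equivalent to the convexity of the reachable sets of a control system. When convexity fails, no finite ampliation of the algebra is reflexive. This occurs in an irreducible representation of a group of step $3$, the least possible step. The same failure occurs for an algebra on $L^2(\bR^3)$ built from translations, dilations and multiplications. The proofs rest on a sharp operator form of Minkowski's convex body theorem: if $\rho$ has rank at most $m$ and $E$ is an open subset of phase space of volume greater than $m$, then each point $z$ in the support of the Fourier--Wigner transform of $\rho$ is a convex combination of other points of the support lying in $z+E-E$.
\end{abstract}
\maketitle

\section{Introduction}

The translation, multiplication and dilation groups act on $L^2(\bR)$ by
\[
D_\mu f(x)=f(x-\mu),\quad M_\lambda f(x)=e^{i\lambda x}f(x),\quad V_tf(x)=e^{t/2}f(e^tx).
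\]
Their positive semigroups generate the basic examples of \emph{Lie semigroup algebras}. In general one takes a family of one-parameter semigroups which generates a connected Lie group $G$, together with a unitary representation of $G$, and forms the weakly closed algebra generated by the images of the semigroups. The first question about such an algebra $\A$ is whether it is reflexive, that is, whether $\A=\AlgLat\A$.

For abelian groups it is, by a theorem of Sarason \cite{sar}. Reflexivity was proved for the parabolic algebra, generated by $D_\mu$ and $M_\lambda$, by Katavolos and Power \cite{kat-pow-1}, and for the hyperbolic algebra of \cite{kat-pow-2}, generated by $M_\lambda$ and $V_t$, by Levene and Power \cite{lev-pow}. Levene \cite{lev-2} proved it for the standard representation of $SL_2(\bR_+)$, and Kastis and Power \cite{kas-pow-1} for the algebra generated by all three of the semigroups above. Nonreflexive algebras were found for the discrete Heisenberg semigroup by Anoussis, Katavolos and Todorov \cite{akt}, and inside the parabolic algebra by Kastis and Power \cite{kas-pow-2}, but the semigroups there are not Lie semigroups.

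We show that there is a geometric obstruction to the reflexivity of Lie semigroup algebras. Our main result, Theorem \ref{t:criterion}, concerns the algebras attached to homogeneous polynomial control systems. These come from irreducible representations of nilpotent groups. Such an algebra is reflexive if and only if the closed reachable sets of the system are convex, and otherwise none of its finite ampliations is reflexive. The method determines the step at which reflexivity breaks down for nilpotent groups (Theorem \ref{t:step}). The least step is $3$ for irreducible representations and $2$ for general representations. It also shows that the theorem of \cite{kas-pow-1} does not survive a coupling of variables. The algebra on $L^2(\bR^3)$ generated by the operators $M_\lambda\otimes M_\mu\otimes I$, for real $\lambda,\mu$, and the four semigroups
\begin{equation}\label{e:four}
\begin{gathered}
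D_s\otimes I\otimes V_s,\qquad I\otimes D_s\otimes V_{-s},\\
D_s\otimes D_s\otimes D_s,\qquad D_s\otimes D_s\otimes M_s\qquad(s\geq0)
\end{gathered}
\end{equation}
has no reflexive finite ampliation (Theorem \ref{t:triple}).

To disprove reflexivity one needs information about every invariant subspace. We obtain it, without classifying these subspaces, from a local uncertainty principle. Let $W(z)$, $z\in\bR^{2n}$, be the Weyl operators on $L^2(\bR^n)$, let $\rho$ have rank at most $m$, and let $\Sigma$ be the support of the function $\tr(\rho W(z))$. For $m=1$ this function is the ambiguity function, or short-time Fourier transform, of an arbitrary pair of $L^2$ functions. Theorem \ref{t:minkowski} implies that if $\Omega$ is a symmetric convex body of volume greater than $2^{2n}m$, then every point $z$ of $\Sigma$ is a convex combination of other points of $\Sigma\cap(z+\Omega)$. The constant is sharp for all $m$ and $n$, because $\Sigma$ can cluster about a lattice of covolume $m$. For lattices the assertion is Minkowski's theorem.

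For $n=1$ we deduce that the zero set fills in convex hulls. If the function vanishes on a connected set thickened by a symmetric convex cell of area greater than $m$, then it vanishes on the convex hull of that set (Theorem \ref{t:tube}). One consequence can be stated without operators. For nonzero $f,g\in L^2(\bR)$, the distance between their supports times the distance between their spectra is at most $1/4$ (Corollary \ref{c:distance}).

The closest earlier results on supports seem to be the following. Price and Hofstetter \cite{pri-hof} found the bound $4$ for the area of a symmetric convex clear region about an ideal central spike of an auto-ambiguity function. Pfander and Walnut \cite{pfa-wal} showed that the operators with spreading support in a given region of area greater than $1$ cannot be stably identified from one input. These results concern sizes and norm inequalities, and they do not exclude an isolated piece of the support on which the function is extremely small. It is such pieces that matter for reflexivity. Exact vanishing was treated by Janssen \cite{jan} and Jaming \cite{jam} in rank one, and by Narayanan and Ratnakumar \cite{nar-rat} and Vemuri \cite{vem} in finite rank, under the global hypothesis that the support is compact or of finite measure.

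Our proof is a dimension count in the manner of Landau \cite{lan}, carried out with exponential accuracy and moved to complex frequencies by the maximum principle. It uses the classical device of concentrating a function at an exposed point of its support by an exponential weight. Qin \cite{qin} recently applied this device to twisted convolution in proving that the parabolic algebra has no zero divisors.

\section{Preliminaries}

Weak closure always refers to the weak operator topology. For a space $\S$ of operators, let $\Rf_m\S$ be the set of operators $A$ such that $\tr(\rho A)=0$ for every $\rho$ of rank at most $m$ which annihilates $\S$. The weak closure of $\S$ is $\bigcap_m\Rf_m\S$. If $\A$ is a unital algebra then $\Rf_1\A=\AlgLat\A$, and the $m$-fold ampliation of $\A$ is reflexive exactly when $\Rf_m\A=\A$ (see \cite{lar}). In this case $\A$ is said to be \emph{$m$-reflexive}.

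Put $d=2n$. We write $|E|$ for Lebesgue measure and $B_r$ for the open ball of radius $r$ about the origin of $\bR^d$. For $z=(x,\xi)\in\bR^n\times\bR^n$ let
\[
W(z)f(t)=e^{2\pi i\xi\cdot(t-x/2)}f(t-x),\qquad [z,z']=\xi\cdot x'-x\cdot\xi'.
\]
Extend the bracket bilinearly and put $e_a(z)=e^{2\pi i[a,z]}$ for $a\in\bC^d$. For real $a$,
\begin{equation}\label{e:weyl}
W(z)W(z')=e^{\pi i[z,z']}W(z+z'),\quad W(a)W(z)W(a)^*=e_a(z)W(z).
\end{equation}
The operator $W(u)=\int u(z)W(z)\,dz$ has the integral kernel
\begin{equation}\label{e:kernel}
(t,t')\mapsto\int u(t-t',\xi)e^{\pi i\xi\cdot(t+t')}\,d\xi,
\end{equation}
and $u\mapsto W(u)$ extends to a unitary map from $L^2(\bR^d)$ onto the Hilbert--Schmidt class. Every linear symplectic map of $\bR^d$ is implemented on the operators $W(z)$ by a unitary. See Folland \cite{fol} for these facts.

For $X\subseteq\bR^d$ let $\W(X)$ be the weakly closed span of $\{W(z):z\in X\}$. For a finite rank operator $\rho$ let $\hat\rho(z)=\tr(\rho W(z))$, and let $\Sigma(\rho)$ be the closed support of this continuous function. Note that $\Sigma(\rho W(z))=\Sigma(\rho)-z$. The familiar smoothed Dirac combs give the following examples.

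\begin{lemma}\label{l:comb}
Let $\Lambda$ be a subgroup of $\bZ^d$ of index $m$ and let $\eps>0$. There is an operator $\rho$ of rank at most $m$ with $\hat\rho(0)\neq0$ and $\Sigma(\rho)\subseteq\Lambda+\ol{B_\eps}$. Consequently, if $Y\subseteq\bR^d$ is compact and $z\notin Y$, then $W(z)\notin\W(Y)$.
\end{lemma}

\begin{proof}
Let $\Delta=\sum_{t\in\bZ^n}\delta_t$. By \eqref{e:kernel} and Poisson summation,
\[
\langle W(v)\Delta,\Delta\rangle=\sum_{(x,\xi)\in\bZ^d}(-1)^{x\cdot\xi}v(x,\xi),\qquad v\in C_c^\infty(\bR^d).
\]
Choose $a_1,\dots,a_m\in\bR^d$ so that the $e_{a_j}$ restrict to the characters of $\bZ^d/\Lambda$. For a suitable $u\in C_c^\infty(B_{\eps/2})$ the Schwartz functions $f_j=W(u)W(a_j)^*\Delta$ are not all zero. Let $\rho=\sum_j\langle\,\cdot\,,f_j\rangle f_j$. We have $W(u)^*W(z)W(u)=W(v_z)$ with $v_z\in C_c^\infty(z+B_\eps)$, and so
\[
\hat\rho(z)=\sum_j\langle W(e_{a_j}v_z)\Delta,\Delta\rangle=m\sum_{(x,\xi)\in\Lambda}(-1)^{x\cdot\xi}v_z(x,\xi).
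\]
This gives the first assertion. For the second use $\rho W(-z)$, where $\Lambda=N\bZ^d$, $N$ is large and $\eps$ is small.
\end{proof}

\begin{lemma}\label{l:half}
Let $Y$ be a closed half-space and let $u\in L^2(\bR^d)$. If $W(u)\in\Rf_1\W(Y)$, then $u$ vanishes almost everywhere off $Y$.
\end{lemma}

\begin{proof}
After a symplectic change of variables, $Y=\{x_1\geq c\}$. If $f$ is supported in $\{t_1\geq\alpha\}$ and $g$ in $\{t_1\leq\alpha+c\}$, then $\langle W(z)f,g\rangle=0$ on $Y$, and so $\langle W(u)f,g\rangle=0$. Thus the kernel \eqref{e:kernel} vanishes for $t_1-t_1'<c$, and $u$ vanishes for $x_1<c$.
\end{proof}

Levene's argument for the parabolic algebra \cite{lev-1} now gives the following.

\begin{prop}\label{p:steptwo}
In an irreducible representation of a nilpotent group of step at most $2$, every Lie semigroup algebra is reflexive.
\end{prop}

\begin{proof}
By the Stone--von Neumann theorem, a representation which is not a character sends $\exp X$ to a scalar multiple of $W(JX)$, where $J$ is a linear map of the Lie algebra onto some $\bR^d$. Hence the algebra is $\A=\W(C)$ for a closed convex cone $C$ with interior. Take an approximate identity $u_i\in C_c^\infty(\bR^d)$ supported in $C$. If $A\in\AlgLat\A$ then $AW(u_i)$ is a Hilbert--Schmidt operator $W(v_i)$ in $\AlgLat\A$. By Lemma \ref{l:half}, $v_i$ is supported in $C$. Thus $AW(u_i)\in\A$, and these operators converge strongly to $A$.
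\end{proof}

\section{Minkowski's theorem for finite rank operators}

Fix an operator $\rho=\sum_{i=1}^m\langle\,\cdot\,,g_i\rangle f_i$ with $0\in\Sigma(\rho)$, and nonempty compact sets $K,K'\subseteq\bR^d$ with $K$ in the interior of $K'$. Put
\[
\Omega=K'-K,\qquad \Sigma_0=\Sigma(\rho)\cap\Omega,\qquad k=\hat\rho\,1_\Omega,
\]
and scale $\rho$ so that $\|k\|_1\leq1$. We shall show that $|K|\leq m$ if $0$ is an exposed point of $\conv\Sigma_0$. This is done by estimating the singular values of a twisted convolution operator on the frequencies in a large ball $B_L$. The rank of $\rho$ allows only about $m|B_L|$ of them not to be exponentially small, whereas an exposed point produces about $|K||B_L|$.

For $h\in L^1(\bR^d)$ with compact support define
\[
C_hu(z)=\int h(w)e^{\pi i[w,z]}u(z+w)\,dw,\qquad \tilde h(\zeta)=\int he_\zeta\quad(\zeta\in\bC^d).
\]
Direct calculation, using \eqref{e:weyl} in the second case, gives
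\begin{align}
C_he_a(z)&=\tilde h(a-z/2)\,e_a(z),\label{e:symbol}\\
C_ku(z)&=\sum_{i=1}^m\langle W(u)f_i,W(z)g_i\rangle,\label{e:factor}
\end{align}
where \eqref{e:factor} holds for $z\in K$ and $u$ supported in $K'$.

We need cutoff functions of Ehrenpreis type \cite[Section 1.4]{hor}. Choose $\delta>0$ with $K+B_{4\delta}\subseteq K'$. Let $\chi_q$ be the convolution of the indicator function of $K+B_{2\delta}$ with $q$ copies of a fixed smooth probability density, rescaled to have support in $B_{\delta/q}$. Then $0\leq\chi_q\leq1$, the support of $\chi_q$ is in $K'$, $\chi_q=1$ on $K+B_\delta$, and
\begin{equation}\label{e:cutoff}
|\partial^\alpha\chi_q|\leq(C_0q)^{|\alpha|}\qquad(|\alpha|\leq q),
\end{equation}
with $C_0$ independent of $q$.

Enclose $K'$ in a cube of side $T$ and let $\Lambda_L=T^{-1}\bZ^d\cap B_L$. The functions $T^{-d/2}e_a$, $a\in\Lambda_L$, are orthonormal on the cube, and $\#\Lambda_L\sim T^d|B_L|$ as $L\to\infty$. With $q=\lfloor\beta L\rfloor$, where $\beta$ is chosen in the next lemma, define
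\[
\Phi_L(h):\ell^2(\Lambda_L)\to L^2(K),\qquad\Phi_L(h)\delta_a=T^{-d/2}C_h(\chi_qe_a)|_K.
\]
Then $\|\Phi_L(h)\|\leq\|h\|_1$. We write $s_1\geq s_2\geq\cdots$ for singular values.

\begin{lemma}\label{l:upper}
Let $\gamma>0$ and $j=\lceil(m+\gamma)|B_L|\rceil$. There are constants $\beta>0$ and $0<c\leq1$ such that, for all large $L$,
\[
s_j(\Phi_L(ke_\zeta))\leq e^{-cL}\max_{\Sigma_0}|e_\zeta|\qquad\text{for every }\zeta\in\bC^d.
\]
\end{lemma}

\begin{proof}
Let $A_l=t_l+\frac1{2\pi}\partial_{t_l}$, $1\leq l\leq n$, be the annihilation operators and let $N=\pi\sum A_l^*A_l$ be the number operator. Its spectral projection $P_r$ for $[0,\pi r^2]$ has rank $\binom{\lfloor\pi r^2\rfloor+n}{n}\sim|B_r|$. For a Schwartz function $F$, and $\pi r^2\geq q$,
\begin{equation}\label{e:number}
\begin{split}
\sum_{l_1,\dots,l_q}\|A_{l_1}\cdots A_{l_q}F\|^2&=\pi^{-q}\langle N(N-1)\cdots(N-q+1)F,F\rangle\\
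&\geq(r^2-q/\pi)^q\|(I-P_r)F\|^2.
\end{split}
\end{equation}
Integration by parts gives $A_lW(u)=W(Z_lu)$ for $u\in C_c^\infty(\bR^d)$, where
\[
Z_l=\tfrac12(x_l+i\xi_l)+\tfrac1{2\pi}(\partial_{x_l}+i\partial_{\xi_l}).
\]
The multiplication parts of these operators commute with their differential parts. Hence, by \eqref{e:cutoff}, the vector $(Z_{l_1}\cdots Z_{l_p}\chi_q)\in(\bC^n)^{\otimes p}$ has norm at most $(C_1q)^p$ at each point, for $p\leq q$, with $C_1$ independent of $p$ and $q$. For real $a=(a',a'')$ we have $Z_l(e_au)=e_a(a'_l+ia''_l+Z_l)u$. On expanding the product we see that the vector $(Z_{l_1}\cdots Z_{l_q}(\chi_qe_a))$ has norm at most $(|a|+C_1q)^q$ at each point.

Choose $\theta>0$ with $m(1+3\theta)^d<m+\gamma$, and put $\beta=\theta/C_1$ and $r=(1+3\theta)L$. For large $L$ we have $r^2-q/\pi\geq(1+2\theta)^2L^2$. Applying \eqref{e:number} to $F=W(\chi_qe_a)f$ we obtain
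\begin{equation}\label{e:tail}
\|(I-P_r)W(\chi_qe_a)\|\leq|K'|\Big(\frac{1+\theta}{1+2\theta}\Big)^q\qquad(a\in\Lambda_L).
\end{equation}

Suppose first that $\zeta$ is real. By \eqref{e:weyl}, formula \eqref{e:factor} holds for $ke_\zeta$ with $W(\zeta)^*f_i$ and $W(\zeta)^*g_i$ in place of $f_i$ and $g_i$. Replacing $W(u)$ by $P_rW(u)$ in that formula changes $\Phi_L(ke_\zeta)$ into an operator of rank at most $m\operatorname{rank}P_r$. For large $L$ this rank is at most $(1-\gamma')j$, for a constant $\gamma'>0$. By \eqref{e:tail}, and since there are $O(L^d)$ columns, the norm of the change is at most $e^{-c_1L}$ for a constant $c_1>0$, uniformly in $\zeta$. All the singular values are at most $1$. Thus, with $c=\min(1,c_1\gamma')$, the $j$th exterior power satisfies
\begin{equation}\label{e:wedge}
\|{\wedge^j}\Phi_L(ke_\zeta)\|=s_1\cdots s_j\leq e^{-cjL}\qquad(\zeta\in\bR^d).
\end{equation}

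For complex $\zeta$ write $e_\zeta=(\max_{\Sigma_0}|e_\zeta|)\,e_ae^{-p}$, where $a$ is real and $p$ is a real affine function with $p\geq0$ on $\Sigma_0$. The entire function $\lambda\mapsto\wedge^j\Phi_L(ke_ae^{i\lambda p})$ has norm at most $1$ in the closed upper half plane. On the real axis its norm is at most $e^{-cjL}$, by \eqref{e:wedge}. By the Phragm\'en--Lindel\"of principle the same bound holds at $\lambda=i$. Since $s_j^j\leq s_1\cdots s_j$, the lemma follows.
\end{proof}

The next lemma concentrates $k$ near the origin. It may be compared with the localisation lemma in \cite[Section 2]{qin}.

\begin{lemma}\label{l:local}
Suppose that a linear functional $\ell$ is strictly positive on $\Sigma_0\setminus\{0\}$. Then, for $L$ in a sequence tending to infinity, there are $\eps_L\to0$, $\tau_L>0$ and $a_L\in\bR^d$ such that the restriction $h_L$ of $ke^{-\tau_L\ell}$ to $B_{\eps_L}$ satisfies
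\[
\|ke^{-\tau_L\ell}-h_L\|_1\leq e^{-L},\qquad|\tilde h_L(a_L)|\geq e^{-\eps_LL}.
\]
\end{lemma}

\begin{proof}
It suffices to obtain both estimates for all large $L$ with a fixed small $\eps$ in place of $\eps_L$. Choose $\kappa>0$ with $\ell\geq\kappa$ on the compact set $\Sigma_0\setminus B_\eps$, and put $\tau_L=L/\kappa$. This gives the first estimate.

Since $0\in\Sigma(\rho)$ and $\Omega$ is a neighbourhood of $0$, there is a test function $\phi$ supported in $B_\eps\cap\{\ell<\eps\kappa/2\}$ with $\int k\phi=1$. Let $\psi=\phi e^{\tau_L\ell}$. Estimating its derivatives up to order $d+1$ shows that its Fourier transform has $L^1$ norm $O(L^{d+1}e^{\eps L/2})$. By Fourier inversion,
\[
1=\int h_L\psi\leq O(L^{d+1}e^{\eps L/2})\sup_{\bR^d}|\tilde h_L|,
\]
and the second estimate follows.
\end{proof}

We next show that an entire function such as $\tilde h_L$ is almost constant near most points of a suitable translate of $\Lambda_L$.

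\begin{lemma}\label{l:slow}
For $L$ in a sequence tending to infinity, let $b_L$ be entire on $\bC^d$ with
\[
|b_L(\zeta)|\leq e^{2\pi\eps_L|\zeta|},\qquad|b_L(0)|\geq e^{-\eps_LL},\qquad\eps_L\to0.
\]
Let $0<\eta\leq1$ and $r>0$. For large $L$ there are points $\zeta_L\in\bC^d$ with $|\zeta_L|\leq\eta L$, and sets $G_L\subseteq\Lambda_L$ with $\#G_L/\#\Lambda_L\to1$, such that
\[
|b_L(\zeta_L+a)|\geq e^{-\eta L},\qquad\frac{b_L(\zeta_L+a+w)}{b_L(\zeta_L+a)}\to1,
\]
uniformly for $a\in G_L$ and $|w|\leq r$.
\end{lemma}

\begin{proof}
Put $v_L=\log|b_L|$ and $u_L(\zeta)=L^{-1}v_L(L\zeta)$. The positive parts of the subharmonic functions $u_L$ tend to zero locally uniformly, and the mean of $u_L$ over any ball centred at $0$ is at least $-\eps_L$. Hence $u_L\to0$ in $L^1_{\rm loc}(\bC^d)$, and the positive measures $\Delta u_L$ tend to zero on compact sets. Let $H$ be a compactly supported truncation of the fundamental solution of the Laplacian, so that $\Delta H=\delta_0-\omega$ with $\omega\in C_c^\infty$, and $\nabla H\in L^1$. Then
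\[
\nabla u_L=u_L*\nabla\omega+\Delta u_L*\nabla H\to0\quad\text{in }L^1_{\rm loc}.
\]
It follows that the function
\[
\Theta_L(\zeta)=L^{-1}|v_L(\zeta)|+\int_{|w|<2r}|\nabla v_L(\zeta+w)|\,dw
\]
has mean $o(1)$ over the ball of radius $2L$ in $\bC^d$. Averaging over $|\zeta|\leq\eta L$, we find $\zeta_L$ such that the mean of $\Theta_L(\zeta_L+a)$ over $a\in\Lambda_L$ is $o(1)$. By Chebyshev's inequality, $\Theta_L(\zeta_L+a)\to0$ uniformly on sets $G_L$ with $\#G_L/\#\Lambda_L\to1$. This gives the lower bound.

For any choice of points $a\in G_L$, multiply $w\mapsto b_L(\zeta_L+a+w)$ by a constant to obtain a function $F_L$ for which $\log|F_L|$ has mean zero on $\{|w|<2r\}$. By Poincar\'e's inequality, $\log|F_L|\to0$ in $L^1$ on this ball. By subharmonicity the $F_L$ are locally uniformly bounded there. Every subsequential limit has modulus $1$, and so is constant. Thus $F_L(w)/F_L(0)\to1$ uniformly for $|w|\leq r$.
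\end{proof}

\begin{prop}\label{p:exposed}
If a linear functional $\ell$ is strictly positive on $\Sigma_0\setminus\{0\}$, then $|K|\leq m$.
\end{prop}

\begin{proof}
Fix $\gamma>0$ and take $j,\beta,c$ from Lemma \ref{l:upper}. Let $C=2\pi\max_{w\in\Omega}|w|$ and choose $\eta>0$ with $(C+1)\eta<c$. With the notation of Lemma \ref{l:local} put $b_L(\zeta)=\tilde h_L(a_L+\zeta)$. Since $\|h_L\|_1\leq1$, Lemma \ref{l:slow} applies. We use it with $r$ so large that $K\subseteq B_r$.

The function $e^{-\tau_L\ell}e_{a_L+\zeta_L}$ has the form $e_\zeta$, and its modulus on $\Sigma_0$ is at most $e^{C\eta L}$. By Lemmas \ref{l:upper} and \ref{l:local}, the operator $\Psi=\Phi_L(h_Le_{a_L+\zeta_L})$ therefore satisfies
\[
s_j(\Psi)\leq(e^{-cL}+e^{-L})e^{C\eta L}.
\]
Once $\eps_L<\delta$ the cutoff $\chi_q$ has no effect on $\Psi$, and \eqref{e:symbol} gives
\[
(\Psi\delta_a)(z)=T^{-d/2}b_L(\zeta_L+a-z/2)\,e_a(z)\qquad(z\in K).
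\]
Define $Y,Y_0:\ell^2(G_L)\to L^2(K)$ by
\[
Y\delta_a=\Psi\delta_a/b_L(\zeta_L+a),\qquad Y_0\delta_a=T^{-d/2}e_a|_K.
\]
By Lemma \ref{l:slow} we have $s_j(Y)\leq e^{\eta L}s_j(\Psi)\to0$, and $\|Y-Y_0\|_2=o(L^{d/2})$ in the Hilbert--Schmidt norm. Choose a projection $P$ of rank less than $j$ with $\|(I-P)Y\|\leq s_j(Y)$. Since $Y_0$ is a contraction,
\[
\|Y_0\|_2\leq\|PY_0\|_2+\|(I-P)Y\|_2+\|Y-Y_0\|_2\leq\sqrt j+o(L^{d/2}).
\]
On the other hand $\|Y_0\|_2^2=T^{-d}|K|\,\#G_L\sim|K||B_L|$. Hence $|K|\leq m+\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\begin{thm}\label{t:minkowski}
Let $\rho$ be an operator of rank at most $m$ on $L^2(\bR^n)$ and let $E\subseteq\bR^{2n}$ be open with $|E|>m$. Then every point $z\in\Sigma(\rho)$ is a convex combination of points of $\Sigma(\rho)\cap(z+E-E)$ different from $z$. For each $m$ and $n$, the bound on $|E|$ cannot be lowered.
\end{thm}

\begin{proof}
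We may assume that $z=0$. Choose compact subsets $K,K',K''$ of $E$, each in the interior of the next, with $|K|>m$. Let $X=\Sigma(\rho)\cap(K''-K)$. If the assertion fails then $0$ is an extreme point of $\conv X$. By Straszewicz's theorem \cite[Theorem 18.6]{roc} it is a limit of exposed points, and these lie in $X$. Choose an exposed point $z_0$ so small that $z_0+K'\subseteq K''$. Then
\[
0\in\Sigma(\rho W(z_0))\cap(K'-K)\subseteq X-z_0.
\]
Proposition \ref{p:exposed}, applied to $\rho W(z_0)$, gives the contradiction $|K|\leq m$.

For sharpness let $\Lambda=m\bZ\times\bZ^{d-1}$, let $Q$ be its open fundamental box centred at $0$, and let $E=\theta Q$ with $0<\theta<1$. Then $E-E$ is at positive distance from $\Lambda\setminus\{0\}$. Take $\rho$ from Lemma \ref{l:comb} with $\eps$ small. The conclusion fails at every extreme point of $\conv(\Sigma(\rho)\cap\ol{B_\eps})$.
\end{proof}

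For a symmetric convex body $\Omega$, the statement in the introduction follows on taking $E$ to be the interior of $\frac12\Omega$.

\section{Reflexive hulls}

From now on $n=1$. By Lemma \ref{l:comb}, the weakly closed span of a compact set of Weyl operators contains no further Weyl operators. Its reflexive hull behaves quite differently.

\begin{thm}\label{t:tube}
Let $\Gamma\subseteq\bR^2$ be connected and let $E=-E$ be a bounded open convex set with $|E|>m$. If $\rho$ has rank at most $m$ and $\hat\rho$ vanishes on $\Gamma+E$, then $\hat\rho$ vanishes on $\conv\Gamma$. Equivalently,
\[
\W(\conv\Gamma)\subseteq\Rf_m\W(\Gamma+E).
\]
The bound on $|E|$ cannot be lowered.
\end{thm}

\begin{proof}
Replacing $\Gamma$ and $E$ by $\Gamma+\eps E$ and $(1-\eps)E$, we may assume that $\Gamma$ is open. Write $\Sigma=\Sigma(\rho)$. The hypothesis implies that $\Sigma+E$ is disjoint from $\Gamma$. Suppose that $z_0\in\Sigma\cap\conv\Gamma$.

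By Fenchel's theorem \cite{han-rad}, each point of the convex hull of a connected plane set lies on a segment with endpoints in the set. Take such a segment through $z_0$ and close it up by a polygonal path $\gamma$ in $\Gamma$. Since $z_0\notin\gamma$, the winding number of the resulting closed curve jumps by one across the segment at $z_0$. After a small translation of the curve, with $\gamma$ remaining in $\Gamma$, we may therefore suppose that it has nonzero winding number about $z_0$, and that $\ell(z_0)>0$ for an affine function $\ell$ vanishing on the segment. Let $U$ be the set of points of $\{\ell>0\}\setminus\gamma$ with nonzero winding number. This is a bounded open set containing $z_0$, and $\partial U\subseteq\gamma\cup\{\ell=0\}$.

Choose $\kappa>0$ with $\kappa|z|^2<\ell(z_0)$ on $\ol U+2E$. Let the strictly convex function $\varphi(z)=\ell(z)+\kappa|z|^2$ attain its maximum over $\Sigma\cap\ol U$ at $z_1$. By Theorem \ref{t:minkowski} there is a point $z_2\in\Sigma\cap(z_1+2E)$ with
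\[
\varphi(z_2)>\varphi(z_1)\geq\ell(z_0).
\]
Then $\ell(z_1)$ and $\ell(z_2)$ are positive. Also the segment $[z_1,z_2]$ lies in $\Sigma+E$, and so it misses $\gamma$. Hence it misses $\partial U$, and $z_2\in U$. This contradicts the choice of $z_1$.

For sharpness take $\rho$, $Q$ and $E$ as at the end of the previous proof, with $\Gamma=\partial Q$.
\end{proof}

In the next result the Fourier transform is $\int f(t)e^{-2\pi it\xi}dt$.

\begin{cor}\label{c:distance}
Let $f,g\in L^2(\bR)$ be nonzero. Let $a$ be the distance between their supports and $b$ the distance between the supports of their Fourier transforms. Then $ab\leq1/4$, and this constant is best possible.
\end{cor}

\begin{proof}
The function $\langle W(x,\xi)f,g\rangle$ vanishes when $|x|<a$ and when $|\xi|<b$. If $4ab>1$, apply Theorem \ref{t:tube} with $\Gamma$ the union of the axes and $E=(-a,a)\times(-b,b)$. The function then vanishes identically, contrary to the irreducibility of $W$.

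For sharpness let $f=W(u)\Delta$, as in Lemma \ref{l:comb}. Both $f$ and its Fourier transform are supported within $\eps$ of $\bZ$. With $g=W(\frac12,\frac12)f$ we have $a,b\geq\frac12-2\eps$.
\end{proof}

\section{Reflexivity}

We now show how spaces such as $\W(\Gamma+E)$ appear as corners of Lie semigroup algebras.

By a \emph{system} we mean a finite family of vector fields $(v_j,\zeta_j(y))$ on the space of pairs $(y,z)\in\bR^\nu\times\bR^r$, where the $v_j$ are constant vectors on which some linear functional is strictly positive, and the $\zeta_j:\bR^\nu\to\bR^r$ are smooth. The \emph{reachable set} $R(y,y')$ consists of those $z$ for which one can travel from $(y,0)$ to $(y',z)$ by following finitely many of the fields forwards in time. Let
\[
\R=\{(y,y',z):z\in R(y,y')\}.
\]
Write $R^\circ(y,y')$ and $\ol R(y,y')$ for the fibres over $(y,y')$ of the interior $\R^\circ$ and the closure $\ol\R$. The condition on the $v_j$ bounds the travel time in terms of $y'-y$, so that the reachable sets are locally uniformly bounded.

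Let $\sigma$ be a strongly continuous projective unitary representation of $\bR^r$ on a separable Hilbert space $\K$. Suppose that $U_j(s)$ are one-parameter unitary groups on $L^2(\bR^\nu;\K)$ of the form
\begin{equation}\label{e:flow}
(U_j(s)F)(y+sv_j)=\theta_j(s,y)\,\sigma\Big(\int_0^s\zeta_j(y+uv_j)\,du\Big)F(y),
\end{equation}
with $\theta_j$ unimodular. Let $\A$ be the weakly closed algebra generated by the $U_j(s)$, $s\geq0$, and the multiplications by $e^{i\lambda\cdot y}$, $\lambda\in\bR^\nu$. A product $U$ of the $U_j(s)$, which we call a \emph{word}, has the form
\begin{equation}\label{e:word}
(UF)(y+v)=\theta(y)\sigma(z(y))F(y),
\end{equation}
where $z$ is continuous and $z(y)\in R(y,y+v)$. Each point of $R(y,y+v)$ is obtained from some word. The algebra $\A$ is the weakly closed span of the products of words with multiplications by functions in $L^\infty(\bR^\nu)$.

For $X\subseteq\bR^r$ let $\S(X)$ be the weakly closed span of $\sigma(X)$. For a unit vector $\phi\in L^2(\bR^\nu)$ let $J_\phi$ be the isometry $f\mapsto\phi\otimes f$ from $\K$ to $L^2(\bR^\nu;\K)$.

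\begin{lemma}\label{l:corner}
Let $O,O'\subseteq\bR^\nu$ be nonempty open sets and suppose that $X\subseteq R(y,y')\subseteq Y$ for all $y\in O$ and $y'\in O'$. For unit vectors $\phi\in L^2(O)$ and $\psi\in L^2(O')$,
\[
J_\psi\S(X)J_\phi^*\subseteq\A,\qquad J_\psi^*\A J_\phi\subseteq\S(Y).
\]
If $\A$ is $m$-reflexive then $\Rf_m\S(X)\subseteq\S(Y)$.
\end{lemma}

\begin{proof}
Fix $z\in X$ and $v\in\bR^\nu$, and let $T_v$ be translation by $v$. Given $\eps>0$, partition $O\cap(O'-v)$ into countably many Borel sets $Q_i$ for which there are words $U_i$, with data $v,\theta_i,z_i$ in \eqref{e:word}, such that $|z_i(y)-z|<\eps$ on $Q_i$. The strong sum $\sum_iU_i\ol{\theta_i}1_{Q_i}$ is a contraction in $\A$. As $\eps\to0$ it converges strongly to $1_{O'}T_v1_O\otimes\sigma(z)$. Products of translations and multiplications span a weakly dense subspace of $B(L^2(\bR^\nu))$, and so the first inclusion follows.

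If $A$ is the product of a word and a multiplication, then $J_\psi^*AJ_\phi$ is an integral of scalar multiples of operators $\sigma(z(y))$ with $z(y)\in Y$. This gives the second inclusion.

Finally let $B\in\Rf_m\S(X)$. If $\rho$ has rank at most $m$ and annihilates $\A$, then $J_\phi^*\rho J_\psi$ annihilates $\S(X)$, and hence $B$. Thus $J_\psi BJ_\phi^*\in\Rf_m\A$. If this space is $\A$ then $B\in\S(Y)$.
\end{proof}

Note that the hypothesis holds for small neighbourhoods $O,O'$ of $y,y'$ whenever $X$ is a compact subset of $R^\circ(y,y')$ and $Y$ is a neighbourhood of $\ol R(y,y')$.

Call a system \emph{homogeneous} if the following conditions hold. First, $r=2$ and $\zeta_j=(\alpha_j,\beta_j)$, where the $\alpha_j$ are homogeneous polynomials of a common degree $a$ and the $\beta_j$ are homogeneous polynomials of a common degree $b$, zero polynomials being allowed. Secondly, the fields and their iterated brackets span $\bR^\nu\times\bR^2$ at every point. For such a system we take $\sigma=W$ and let $U_j(s)$ be the group on $L^2(\bR^\nu\times\bR)$ with generator
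\[
-v_j\cdot\nabla_y-\alpha_j(y)\partial_x+2\pi i\beta_j(y)x.
\]
These operators, together with $iy_1,\dots,iy_\nu$, lie in the nilpotent Lie algebra of all operators
\[
v\cdot\nabla_y+P_1(y)\partial_x+iP_2(y)x+iP_3(y),
\]
where the $P_i$ are real polynomials of degrees at most $a$, $b$ and $a+b+1$. They generate the Lie algebra of a nilpotent group $G$, and $G$ has a representation $\Pi$ by operators of the form \eqref{e:word}, with data $v_g,\theta_g,z_g$ depending smoothly on $g$. The action $(y,z)\mapsto(y+v_g,z+z_g(y))$ is transitive, by the bracket condition. The first part of the proof of Lemma \ref{l:corner}, with $\Pi(G)$ in place of the set of words, then shows that $\Pi$ is irreducible. Thus $\A$ is a Lie semigroup algebra for an irreducible representation of a nilpotent group.

\begin{thm}\label{t:criterion}
The following are equivalent for the Lie semigroup algebra $\A$ of a homogeneous system.

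(i) $\A$ is reflexive.

(ii) $\A$ is $m$-reflexive for some finite $m$.

(iii) Each of the sets $\ol R(y,y')$ is convex.
\end{thm}

\begin{proof}
Let $S\subseteq G$ be the semigroup generated by the one-parameter semigroups which define $\A$. Since these generate $G$, the interior $S^\circ$ accumulates at the identity, by Krener's theorem \cite{kre}. By transitivity the map
\begin{equation}\label{e:submersion}
(g,y)\mapsto(y,y+v_g,z_g(y))
\end{equation}
is a submersion, and so it carries $S^\circ\times\bR^\nu$ into $\R^\circ$. The set $\R$ is closed under the composition $(y,y',z)\circ(y',y'',z')=(y,y'',z+z')$. Moreover
\begin{equation}\label{e:ideal}
\R^\circ\circ\ol\R\circ\R^\circ\subseteq\R^\circ,
\end{equation}
because the middle factor may be moved slightly into $\R$, and the outer factors may then be adjusted to give any prescribed nearby product.

(iii) implies (i). A Hilbert--Schmidt operator $A$ on $L^2(\bR^\nu\times\bR)$ is given by a unique square integrable kernel $u$, through
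\[
(AF)(y')=\iint u(y,y',z)W(z)F(y)\,dz\,dy.
\]
If $u$ vanishes off $\R^\circ$ then it is an $L^2$ limit of sums of elementary tensors supported in boxes inside $\R^\circ$. In this case $A\in\A$, by Lemma \ref{l:corner}.

Suppose instead that $A\in\AlgLat\A$, and let $(y,y',z)\notin\ol\R$. By (iii) there is a closed half plane $Y$ which omits $z$ and contains $\ol R(y,y')$ in its interior. For $\phi$ and $\psi$ supported near $y$ and $y'$, Lemma \ref{l:corner} gives $J_\psi^*AJ_\phi\in\Rf_1\W(Y)$. By Lemma \ref{l:half}, $u$ vanishes near $(y,y',z)$. Thus $u$ is supported in $\ol\R$.

Let $\varphi_i\in C_c^\infty(S^\circ)$ be probability densities whose supports shrink to the identity. Put $H_i=\Pi(\varphi_i)1_{\{|y|<i\}}$. These are contractions in $\A$ which converge strongly to $I$. As \eqref{e:submersion} is a submersion, $H_i$ has a bounded kernel with compact support in $\R^\circ$. Now let $A$ be any operator in $\AlgLat\A$. Then $AH_i$ is a Hilbert--Schmidt operator in $\AlgLat\A$, and so its kernel is supported in $\ol\R$. By \eqref{e:ideal} the kernel of $H_i(AH_i)H_i$ vanishes off $\R^\circ$. These operators therefore lie in $\A$, and they converge strongly to $A$.

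(ii) implies (iii). Each set $R(y,y')$ is path connected. Indeed, by allowing zero durations we may assume that two given trajectories follow the same sequence of fields. The lists of durations with total displacement $y'-y$ then form a convex set, on which the endpoint depends continuously.

Suppose that $z$ lies in the convex hull of $\ol R(y,y')$ but not in $\ol R(y,y')$. Compose on both sides with triples obtained from elements of $S^\circ$ near the identity, and then do so again. By \eqref{e:ideal} this gives pairs $(y_1,y_1')$ and $(y_2,y_2')$ near $(y,y')$, and small vectors $w_1,w_2$, with
\[
\ol R(y,y')+w_1\subseteq R(y_1,y_1'),\qquad R(y_1,y_1')+w_2\subseteq R^\circ(y_2,y_2').
\]
Since $\ol\R$ is closed, we may arrange that $z_0=z+w_1+w_2$ is not in $\ol R(y_2,y_2')$. By path connectedness there is a compact connected set $\Gamma\subseteq R^\circ(y_2,y_2')$ with $z_0\in\conv\Gamma$. Choose an open disc $E$ about $0$ such that $X=\Gamma+\ol E$ lies in $R^\circ(y_2,y_2')$.

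The dilations
\[
(y,y',z_1,z_2)\mapsto(ty,ty',t^{a+1}z_1,t^{b+1}z_2),\qquad t>0,
\]
preserve $\R$. After applying one of them we may assume that $E$ is an ellipse with $|E|>m$. Let $Y$ be a compact neighbourhood of $\ol R(y_2,y_2')$ which omits $z_0$. Then $W(z_0)\in\Rf_m\W(X)$ by Theorem \ref{t:tube}, while $W(z_0)\notin\W(Y)$ by Lemma \ref{l:comb}. By Lemma \ref{l:corner}, $\A$ is not $m$-reflexive.

It is trivial that (i) implies (ii).
\end{proof}

\section{Nonreflexive semigroup algebras}

Nonconvex reachable sets are supplied by the isoperimetric problem. For $k=1$ or $2$, take coordinates $y=(y_0,p,q)$ and $z=(s,c)$, where $p,q,s\in\bR^k$ and $y_0,c\in\bR$. Consider the system
\begin{equation}\label{e:loops}
\partial_{y_0},\qquad\partial_{y_0}+\partial_{s_i}\pm\partial_{p_i},\qquad\partial_{y_0}+\partial_{s_i}\pm(\partial_{q_i}+p_i\partial_c),
\end{equation}
where $1\leq i\leq k$. For $t>0$ put $y^t=(t,0,0)$ and
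\[
Y_t=\Big\{(s,c):s_i\geq0,\ \sum s_i\leq t,\ |c|\leq\tfrac1{16}\sum s_i^2\Big\}.
\]

\begin{lemma}\label{l:loops}
For the system \eqref{e:loops} we have $\ol R(0,y^t)=Y_t$, and $R^\circ(0,y^t)$ contains the interior of $Y_t$.
\end{lemma}

\begin{proof}
A trajectory from $0$ to $y^t$ traces a closed path of length $s_i$, with sides parallel to the axes, in each $(p_i,q_i)$ plane. We have $\sum s_i\leq t$ and $c=\sum\oint p_i\,dq_i$. If such a path has horizontal length $h$ and vertical length $v$, then $p_i$ stays within $h/4$ of a constant. Hence $|\oint p_i\,dq_i|\leq hv/4\leq s_i^2/16$. Rectangles attain all the values allowed by this bound, and so $R(0,y^t)=Y_t$.

A point $(p,q)$ of size $O(\eps)$ can be joined to the origin, in either direction, in time $O(\eps)$ and with a change of $O(\eps)$ in $z$. Thus, for $(y,y')$ within $\eps$ of $(0,y^t)$,
\[
w+Y_{t-C\eps}\subseteq R(y,y')\subseteq w'+Y_{t+C\eps},
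\]
where $|w|,|w'|\leq C\eps$ and $C$ is a constant. Both assertions follow.
\end{proof}

\begin{thm}\label{t:step}
For Lie semigroup algebras of nilpotent groups the following hold.

(i) In step $1$ every representation gives reflexive algebras, and in step $2$ every irreducible representation does.

(ii) In step $3$ there is an irreducible representation, of a $9$-dimensional group on $L^2(\bR^4)$, with a Lie semigroup algebra which is not $m$-reflexive for any $m$.

(iii) In step $2$ there is a reducible representation with a Lie semigroup algebra which is not $m$-reflexive for any $m$.
\end{thm}

\begin{proof}
(i) Sarason \cite{sar} showed that a weakly closed unital commutative algebra of normal operators is reflexive. The second statement is Proposition \ref{p:steptwo}.

(ii) For $k=1$ the system \eqref{e:loops} is homogeneous, with $a=0$ and $b=1$. The set $Y_t$ is not convex, and so Theorem \ref{t:criterion} applies. The Lie algebra of $G$ has the basis
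\[
\partial_{y_0},\quad\partial_x,\quad\partial_p,\quad\partial_q-2\pi ipx,\quad iy_0,\quad ip,\quad iq,\quad ix,\quad i.
\]
Its commutator algebra is spanned by $ix,ip,i$, and the next term of the lower central series is spanned by $i$. Thus the step is $3$.

(iii) Fix $m$ and take $k=2$. For $t>0$ the set
\[
Q_t=\{s\in\bR^2:s_1,s_2>0,\ s_1+s_2<t,\ |s|>t/2\}
\]
is open and connected. Its convex hull contains $s^0=(0.3t,0.3t)$, the midpoint of $(0.55t,0.05t)$ and $(0.05t,0.55t)$. By scaling, for large $t$ there are a compact connected set $\Gamma$ and an open disc $E$ about $0$ with
\[
s^0\in\conv\Gamma,\qquad\Gamma+\ol E\subseteq Q_t,\qquad|E|>m.
\]
Fix such a $t$ and put $P=t^2/32$. Let $\K=L^2(\bR)\otimes L^2(\bR/P\bZ)$ and $\sigma(s,c)=W(s)\otimes T_c$, where $T_c$ is rotation by $c$. Each $\zeta_j$ in \eqref{e:loops} is constant in the direction $v_j$, and so \eqref{e:flow} defines one-parameter groups with $\theta_j=1$. All brackets of the generators of $\A$ lie in the span of $i$ and $\partial_c$, which are central. Thus the group has step $2$.

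The compact set $X=(\Gamma+\ol E)\times[-P/2,P/2]$ lies in the interior of $Y_t$. Averaging over $c$ shows that $\S(X)$ contains $W(s)\otimes P_0$ for $s\in\Gamma+E$, where $P_0$ is the rank one projection onto the constants. By Theorem \ref{t:tube},
\[
W(s^0)\otimes P_0\in\Rf_m\S(X).
\]
Since $|s^0|^2/16<P/2$, there are a compact neighbourhood $Y$ of $Y_t$, an open disc $U$ about $s^0$, and $c_0<P/2$, such that $|c|\leq c_0$ whenever $(s,c)\in Y$ and $s\in U$. By Lemma \ref{l:comb} there is a finite rank $\rho$ with $\hat\rho(s^0)\neq0$, and with $\hat\rho(s)=0$ whenever $(s,c)\in Y$ and $s\notin U$. Let $h,h'$ be the indicator functions of short arcs about $0$ and $P/2$, so that $\langle T_ch,h'\rangle=0$ for $|c|\leq c_0$. Then $\rho\otimes\langle\,\cdot\,,h'\rangle h$ annihilates $\S(Y)$ but not $W(s^0)\otimes P_0$. By Lemmas \ref{l:corner} and \ref{l:loops}, the algebra is not $m$-reflexive.

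Call this algebra $\A_m$. The Lie algebra and its generators do not depend on $m$. Adjoin a circle as a direct factor to both the simply connected group and the semigroup, and let it act on the $m$th representation by its $m$th character. In the direct sum of these representations the Lie semigroup algebra is $\bigoplus_m\A_m$, which is not $m$-reflexive for any $m$.
\end{proof}

We return finally to the translation, dilation and multiplication semigroups.

\begin{thm}\label{t:triple}
The semigroups \eqref{e:four} and the operators $M_\lambda\otimes M_\mu\otimes I$, for $\lambda,\mu\in\bR$, generate a solvable Lie group which acts irreducibly on $L^2(\bR^3)$. The weakly closed algebra that they generate is not $m$-reflexive for any $m$.
\end{thm}

\begin{proof}
The group is a connected Lie subgroup of the image of a product of three copies of the solvable group generated by the $D_\mu$, $M_\lambda$ and $V_t$. Identify $L^2(\bR^3)$ with $L^2(\bR^2;L^2(\bR))$, put $h(y)=y_1-y_2$, and let $(ZF)(y)=V_{h(y)}F(y)$. We have
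\[
V_{-h}D_sV_h=D_{se^h},\qquad V_{-h}M_sV_h=M_{se^{-h}}.
\]
The map $A\mapsto Z^*AZ$ therefore fixes the multiplications in $y$ and puts the semigroups \eqref{e:four} in the form \eqref{e:flow}, with $\sigma(\mu,\lambda)=W(\mu,\lambda/2\pi)$, for the system
\[
\partial_{y_1},\qquad\partial_{y_2},\qquad\partial_{y_1}+\partial_{y_2}+e^{h}\partial_\mu,\qquad\partial_{y_1}+\partial_{y_2}+e^{-h}\partial_\lambda.
\]
An operator which commutes with the translations and multiplications in $y$ has the form $I\otimes B$. If it also commutes with the last two semigroups then $B$ is a scalar. This proves irreducibility.

Fix $m$, choose $c>0$ with $c^2>2\pi m$, and let $t$ be large. Put $O=(0,1)^2$, $O'=(t,t+1)^2$ and $N=e^{t-2-c}$. A trajectory from $O$ to $O'$ spends time at most $t+1$ on the last two fields. Along it $|h|\leq t+1$, and $h$ has oscillation at most $t+1$. Thus the reachable sets lie in the compact set
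\[
Y=\{(\mu,\lambda)\in[0,(t+1)e^{t+1}]^2:\mu\lambda\leq(t+1)^2e^{t+1}\}.
\]

In the other direction, start at any $y\in O$ and use the first two fields to reach $(1,1)$. Follow the fourth field for any time in $[0,c]$, and use the first two fields to reach $(t-1,1+c)$. Follow the third field for any time in $[0,1]$, and then proceed to any $y'\in O'$ by the first two fields. This route and its mirror image show that $R(y,y')$ contains
\[
X=([0,N]\times[0,c])\cup([0,c]\times[0,N]).
\]
Let $\Gamma$ be the broken line through $(N-c/2,c/2)$, $(c/2,c/2)$ and $(c/2,N-c/2)$, and let $E=(-c/2,c/2)^2$. Then $\Gamma+E\subseteq X$, and in the coordinates of $W$ the area of $E$ is $c^2/2\pi>m$. By Theorem \ref{t:tube}, $\sigma(N/2,N/2)\in\Rf_m\S(X)$. For large $t$ we have $N^2/4>(t+1)^2e^{t+1}$, and so this operator is not in $\S(Y)$, by Lemma \ref{l:comb}. Lemma \ref{l:corner} completes the proof.
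\end{proof}

\begin{rem}
The groups in this paper are solvable, and our results do not decide the question for irreducible representations of $SL_2(\bR_+)$ raised in \cite{lev-2,kas-pow-1}. They suggest the following further questions.
\medskip

Question 1. Our nonreflexive algebras contain the selfadjoint algebra $L^\infty(\bR^\nu)\otimes I$. Is there an antisymmetric example for a nilpotent group?
\medskip

Question 2. Theorem \ref{t:step}(ii) uses a coadjoint orbit of dimension $8$. What is the least orbit dimension for which a nilpotent Lie semigroup algebra can fail to be reflexive?
\medskip

Question 3. For $n\geq2$, what hull operation takes the place of the convex hull in Theorem \ref{t:tube}?
\end{rem}

\end{document}
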